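\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Unavoidable parallel minors over finite fields]{Unavoidable parallel minors of $3$-connected matroids over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chun and Oxley showed that every sufficiently large $3$-connected regular matroid has a large member of one of five families as a parallel minor. They left open the corresponding problem for binary matroids. This paper solves that problem, the answer consisting of exactly nine families. More generally, for each finite field $\F$, it gives an explicit finite list of unavoidable families for the $3$-connected $\F$-representable matroids, and it shows that each of these families is minimal.
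\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Chun, Ding, Oporowski, and Vertigan~\cite{CDOV} determined the unavoidable parallel minors of large $3$-connected graphs. A \emph{parallel minor} of a matroid is obtained by contracting elements and deleting elements that lie in $2$-element circuits, so the simple parallel minors are the simplifications of the contractions. Let $\mathcal W_n$ be the $n$-spoked wheel. Form $K'_{3,n}$ from $K_{3,n}$ by adding a triangle on the vertex class of size three, and form $DF_n$ from $K_{2,n}$ by adding a path through each vertex class. Chun and Oxley~\cite{CO} extended the graph result as follows.

\begin{theorem}
\label{regular}
For each $n\geq 3$, every sufficiently large $3$-connected regular matroid has a parallel minor isomorphic to $M(K_n)$, $M(\mathcal W_n)$, $M(DF_n)$, $M(K'_{3,n})$, or $M^*(K_{3,n})$.
\end{theorem}

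Their proof rests on Seymour's decomposition of regular matroids, and they left open the problem of finding the list for binary matroids. We solve this problem, and the same problem over every finite field. Matroid terms that we do not define can be found in~\cite{oxley}. For $n\geq3$, a rank-$n$ \emph{spike} is a rank-$n$ matroid made up of $n$ three-point lines, the \emph{legs}, through a common point, the \emph{tip}, such that any $k$ legs have rank $k+1$ when $k<n$. Let $Z_n$ be the binary rank-$n$ spike. The \emph{Fano book} $FB_n$ is the binary matroid of rank $n+2$ that consists of $n$ Fano planes through a common line. To get the \emph{Fano chain} $FC_n$, take concurrent lines $\ell_1,\dots,\ell_n$ that span $PG(n,2)$, and restrict to the union of the $n-1$ planes spanned by consecutive lines.

\begin{theorem}
\label{binary}
For each $n\geq 3$, every sufficiently large $3$-connected binary matroid has a parallel minor isomorphic to one of
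\begin{gather*}
M(K_{n+1}),\quad M(\mathcal W_n),\quad M(DF_n),\quad M(K'_{3,n}),\quad M^*(K_{3,n}),\\
PG(n-1,2),\quad Z_n,\quad FB_n,\quad FC_n.
\end{gather*}
None of these nine families can be omitted.
\end{theorem}

Now fix a field $\F$ with $q$ elements and characteristic $p$. Let $U=\F^2$, let $t,e_1,\dots,e_n$ be independent vectors, and write $\spn{X}$ for the span of $X$. For an affine permutation $\rho(x)=\alpha x+\beta$ of $\F$ and a vector $v$, put $\rho[v]=\alpha v+\beta t$. Each item below defines a simple matroid, whose points are spanned by the nonzero vectors listed. Indices run over $[n]=\{1,\dots,n\}$.

\begin{itemize}
\item[(S1)] For a subfield $K$ of $\F$, the \emph{projective geometry} $P_n(K)$ consists of the vectors in $K^n$.
\item[(S2)] For a subgroup $\Gamma$ of $\F^\times$, the \emph{Dowling geometry}~\cite{dowling} $Q_n(\Gamma)$ consists of the vectors $e_i$ and $e_i-\gamma e_j$ with $\gamma\in\Gamma$.
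\item[(S3)] Let $A$ be a spanning subset of $U$ containing $0$, and let $S$ be a subset of $U$ containing all differences of members of $A$. The \emph{book} $B_n(A,S)$ lies in $U\oplus\spn{e_1,\dots,e_n}$. It consists of $S$ and the vectors $e_i+a$ with $a\in A$.
\item[(S4)] Let $A$ be a subset of $U$ containing three pairwise independent vectors. The \emph{cobook} $C_n(A)$ lies in $U^n/\{(u,\dots,u):u\in U\}$. It consists of the vectors having a member of $A$ in one position and zeros elsewhere.
\item[(S5)] Let $\{0,1\}\subseteq A\subseteq\F$ and $\sigma\in\F$. The \emph{thick spike} $Z_n(A,\sigma)$ lies in $\spn{t,e_1,\dots,e_n}/\spn{e_1+\dots+e_n-\sigma t}$. It consists of $t$ and the vectors $e_i+at$ with $a\in A$.
\item[(S6)] Let $1\in A\subseteq\F^\times$ and $\tau\in\F^\times$, and put $e_{n+1}=\tau e_1$. The \emph{thick wheel} $W_n(A,\tau)$ consists of the vectors $e_i$ and $e_{i+1}-ae_i$ with $a\in A$.
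\item[(S7)] Let $R$ be a set of affine permutations of $\F$ containing the identity. Let $S$ be an $R$-invariant subset of $\F$ with $|S|\geq2$ that contains every point at which two distinct members of $R$ agree. The \emph{double fan} $D_n(R,S)$ consists of $t$, the \emph{spokes} $e_i-st$ with $s\in S$, and the \emph{rim vectors} $e_{i+1}-\rho[e_i]$ with $\rho\in R$ and $i<n$.
\end{itemize}

These are the \emph{standard} matroids of \emph{order} $n$. Fixing the other parameters and letting $n$ run through $3,4,\dots$ gives a \emph{standard family}. There are finitely many standard families over $\F$. Our main result says that they are unavoidable.

\begin{theorem}
\label{mainresult}
For each finite field $\F$ and each $n\geq 3$, every sufficiently large $3$-connected $\F$-representable matroid has a parallel minor isomorphic to a standard matroid of order $n$.
\end{theorem}

No standard family can be replaced by a simpler one.

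\begin{theorem}
\label{minimal}
Let $(X_n)$ be a standard family. Then every $X_n$ is $3$-connected. Moreover, for each $n\geq 3$, every sufficiently large $3$-connected matroid that is a parallel minor of a member of the family has a parallel minor isomorphic to $X_n$.
\end{theorem}

Thus the standard families generate precisely the minimal parallel-minor-closed classes of $\F$-representable matroids that have infinitely many $3$-connected members, although different parameters may generate the same class. Dually, every large $3$-connected $\F$-representable matroid has a restriction that is a series extension of the dual of a large standard matroid. This extends the theorem of Oporowski, Oxley, and Thomas~\cite{OOT} on subdivisions in large $3$-connected graphs.

The unavoidable minors of $3$-connected matroids were found by Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV96,DOOV97}. We start from their theorem. Our task is to control the elements that one would ordinarily delete to reach such a minor. Related Ramsey theorems, in which one restricts to a flat instead of contracting it, have been proved by Geelen, Kroeker, and Nelson~\cite{GKN} and by Ge~\cite{Ge}.

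Section~\ref{prelims} sets up notation and states the results that we quote. Sections~\ref{dense} and~\ref{sparse} treat the matroids with and without large clique minors, and Section~\ref{main} proves Theorems~\ref{binary}--\ref{minimal}.

\section{Preliminaries}
\label{prelims}

A \emph{configuration} is a spanning subset $X$ of a finite-dimensional $\F$-space that is closed under scalar multiplication. When we list the vectors of a configuration, their scalar multiples are understood. The one-dimensional subspaces contained in $X$ form a simple matroid $M(X)$. We also regard (S1)--(S7) as configurations.

To \emph{contract} some members of $X$ is to take the image of $X$ under a linear surjection whose kernel is their span. A contraction of a contraction of $X$ is a contraction of $X$. Up to isomorphism, the simple parallel minors of $M(X)$ are the matroids of the contractions of $X$. A class $\X$ of configurations is \emph{closed} if it contains all contractions of its members. We say that $\X$ \emph{has an $N$-minor} if $M(X)$ does for some $X$ in $\X$.

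\begin{lemma}
\label{basics}
Let $X$ be a configuration.
\begin{itemize}
\item[(i)] If $N$ is a simple minor of $M(X)$, then $X$ has a contraction $Y$ such that $M(Y)$ has a spanning $N$-restriction.
\item[(ii)] If $M(X)$ has a spanning $3$-connected restriction with at least four elements, then $M(X)$ is $3$-connected.
\item[(iii)] If $M(X)$ is $3$-connected, then $X$ is not contained in the union of two proper subspaces whose intersection has dimension at most one.
\item[(iv)] Let $H$ be a subspace spanned by $X\cap H$. Let $b$ and $b'$ be nonzero vectors, possibly equal, in the same component of $M(X\cap H)$. Then some hyperplane of $H$ is spanned by members of $X$ and avoids $b$ and $b'$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), obtain $N$ by contracting an independent set and deleting a coindependent set, and omit the deletion. Part (ii) follows by repeated use of~\cite[Proposition~8.2.7]{oxley}. Two subspaces as in (iii) would give a partition of $E(M(X))$ into non-spanning sets whose ranks sum to at most $r(M(X))+1$. Either one part is a single coloop or the partition is a $2$-separation. For (iv), take the complement of a cocircuit containing the points spanned by $b$ and $b'$.
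\end{proof}

When we contract a hyperplane as in (iv), we say that we \emph{collapse $H$ onto $b$ and $b'$}. The image of $H$ is then one-dimensional and is spanned by each of $b$ and $b'$.

\begin{lemma}
\label{steps}
Let $m\geq4$.
\begin{itemize}
\item[(i)] Contracting a nonzero vector from $P_m(K)$ or $Q_m(\Gamma)$ gives $P_{m-1}(K)$ or $Q_{m-1}(\Gamma)$, respectively.
\item[(ii)] Contracting $e_i+a$ from $B_m(A,S)$ gives $B_{m-1}(A,S)$.
\item[(iii)] Contracting all vectors in one position of $C_m(A)$ gives $C_{m-1}(A)$.
\item[(iv)] Contracting $e_i+at$ from $Z_m(A,\sigma)$ gives $Z_{m-1}(A,\sigma+a)$.
\item[(v)] Contracting $e_{i+1}-ae_i$ from $W_m(A,\tau)$ gives $W_{m-1}(A,\tau/a)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i)--(iv) follow by eliminating the contracted coordinates. For (v), use $e_1,\dots,e_i,a^{-1}e_{i+2},\dots,a^{-1}e_{m+1}$ as the new $e_1,\dots,e_m$.
\end{proof}

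For double fans, we use the following identities. Let $\rho(x)=\alpha x+\beta$ and $\rho'(x)=\alpha'x+\beta'$. Then $\rho[\rho'[v]]=(\rho\rho')[v]$ and
\begin{equation}
\label{move}
\rho[v]-st=\alpha\bigl(v-\rho^{-1}(s)t\bigr).
\end{equation}
If $\alpha=\alpha'$, then $\rho[v]-\rho'[v]$ is a multiple of $t$. Otherwise $\rho$ and $\rho'$ agree at a unique point $s$, and
\begin{equation}
\label{agree}
\rho[v]-\rho'[v]=(\alpha-\alpha')(v-st).
\end{equation}

All $\F$-representations of a binary matroid are projectively equivalent~\cite[Proposition~6.6.5]{oxley}. Hence every configuration with matroid $M(K_{n+1})$ is linearly isomorphic to $Q_n(\{1\})$. Likewise, every configuration with matroid $M^*(K_{3,n})$ is linearly isomorphic to $C_n(A_0)$, where
\[
A_0=\{(1,0),(0,1),(-1,-1)\}.
\]
Indeed, $C_n(A_0)$ is the image of the unit vectors of the edge space of $K_{3,n}$ modulo its cut space.

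We shall also need the following theorems of Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV97} and of Geelen and Whittle~\cite{GW}, respectively.

\begin{theorem}
\label{doov}
For each $k\geq3$, every sufficiently large $3$-connected matroid has a minor isomorphic to $U_{2,k+2}$, $U_{k,k+2}$, $M(K_{3,k})$, $M^*(K_{3,k})$, or a wheel, whirl, or spike of rank $k$.
\end{theorem}

\begin{theorem}
\label{linear}
For each finite field $\F$ and each $k$, there is a constant $c$ such that every simple $\F$-representable matroid $M$ with no $M(K_k)$-minor has at most $c\,r(M)$ elements.
\end{theorem}

\section{The Matroids with Large Clique Minors}
\label{dense}

A \emph{geometry} is a sequence $G=(G_n)$ of configurations of the form $(P_n(K))$ or $(Q_n(\Gamma))$. This section proves the following.

\begin{theorem}
\label{densethm}
If a closed class $\X$ has an $M(K_k)$-minor for every $k$, then there is a geometry $G$ such that $G_n\in\X$ for all $n\geq3$.
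\end{theorem}

Geelen and Nelson~\cite{GN} described the matroids with a spanning clique and no large uniform or projective-geometry minor up to a bounded perturbation. We use their device of contracting clique elements to copy a vector onto every triple of coordinates. The passage from a vector outside a spanning clique to one with three nonzero entries, and then to a projective geometry, is made by Crenshaw and Oxley~\cite[Proposition~3.1]{CrO} for one particular class of binary matroids. Taking the group of a Dowling geometry to be as large as possible is an idea used in~\cite{GNW}.

For a finite set $I$, write $G_I$ for the copy of $G_{|I|}$ in $\F^I$. A geometry $G$ \emph{occurs} in $\X$ if, for every $n$, some $X$ in $\X$ satisfies $G_n\subseteq X\subseteq\F^n$. A \emph{merge} is a linear surjection $\F^I\to\F^J$ that takes each unit vector to a unit vector or to zero. It maps $G_I$ onto $G_J$, and its kernel is spanned by vectors of the form $e_i$ and $e_i-e_j$. Thus it acts as a contraction on every configuration in $\F^I$ that contains $G_I$.

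\begin{lemma}
\label{copies}
Suppose that a geometry $G$ occurs in a closed class $\X$, and that $G_n\notin\X$ for some $n\geq3$. Then $\F^3-G_3$ has a member $x=(x_1,x_2,x_3)$ with the following property. For every finite set $J$ with $0\notin J$, some $X$ in $\X$ with $G_J\subseteq X\subseteq\F^J$ contains
\[
x_1e_i+x_2e_j+x_3e_k\qquad\text{for all } i,j,k\in J\cup\{0\},
\]
where $e_0=0$.
\end{lemma}

\begin{proof}
Say that $X$ is \emph{full on $I$} if $X\in\X$ and $G_I\subseteq X\subseteq \F^I$. Merges preserve fullness. If $X$ is full on $I$ and $|I|\geq n$, then $X\neq G_I$, as $G_n\notin\X$. Moreover, a vector outside $G_I$ has a restriction to three coordinates that is outside $G_3$. Indeed, such a vector has two nonzero entries with a forbidden ratio, or else $G$ is a Dowling geometry and the vector has three nonzero entries.

\begin{sublemma}
\label{triangular}
For each $k\geq0$, there is an integer $N_k$ such that, if $X$ is full on $I$ and $|I|\geq N_k$, then the image of $X$ under some merge onto $(\F^3)^k$ contains vectors $v_1,\dots,v_k$, where the $j$th block of $v_j$ is outside $G_3$ and its later blocks are zero.
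\end{sublemma}

Take $N_0=0$ and $N_k=n+3+p(N_{k-1}+q)$. For $k\geq1$, choose $v_1$ in $X$ whose restriction to a triple $I_1$ is outside $G_3$. The set $I-I_1$ contains $N_{k-1}$ disjoint $p$-element sets on each of which $v_1$ is constant. Merge each of these sets into one coordinate, and discard the other coordinates of $I-I_1$. This gives a full configuration $X'$ in $\F^{I_1}\oplus\F^{N_{k-1}}$ in which $v_1$ vanishes outside $I_1$. The projection of $X'$ onto the second summand is full, so induction provides a merge for it. Applying that merge to the second summand of $X'$ proves~\ref{triangular}.

Now fix $k$, and apply~\ref{triangular} with a much larger number of blocks. By Ramsey's Theorem, we can discard all but $pk$ blocks, with their vectors, so that the $j$th block of $v_j$ is the same vector $x$ for all $j$, and the $i$th block of $v_j$ is the same vector $y$ for all $i<j$. Divide the blocks into $k$ runs of $p$ consecutive blocks, and merge each run by adding its blocks. The first vector of each run now has $x$ in its own block, zero in each later block, and $py=0$ in each earlier block. As $\F^3$ is finite, one vector $x$ serves for infinitely many $k$, and hence for all $k$.

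Finally, take one block for each triple $(i,j,k)$ in $(J\cup\{0\})^3$, and send its three unit vectors to $e_i$, $e_j$, and $e_k$. This merge produces the required $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{densethm}]
By Lemma~\ref{basics}(i), the geometry $(Q_n(\{1\}))$ occurs in $\X$. Among the finitely many geometries that occur, choose $G$ maximal under inclusion. Assume that $G_n\notin\X$ for some $n\geq3$, and take $x$ as in Lemma~\ref{copies}. After permuting and scaling, $x=(1,-\alpha,-\beta)$ with $\alpha\neq0$, and one of the following holds:
\begin{itemize}
\item[(a)] $G=(Q_n(\Gamma))$, $\beta=0$, and $\alpha\notin\Gamma$;
\item[(b)] $G=(Q_n(\Gamma))$ and $\beta\neq0$; or
\item[(c)] $G=(P_n(K))$ and $\alpha\notin K$.
\end{itemize}
In case (c), put $\Gamma=K^\times$. Fix $m$, and let $f_1,\dots,f_m$ be the unit vectors of $\F^m$. We shall choose a set $J$ of nonzero vectors of $\F^m$, take $X$ from Lemma~\ref{copies}, and define $\varphi:\F^J\to\F^m$ by $\varphi(e_u)=u$.

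In case (a), let $\Gamma'$ be the group generated by $\Gamma\cup\{\alpha\}$, and let $J=\{\gamma f_i:\gamma\in\Gamma',\ i\in[m]\}$. The vectors $e_{\gamma u}-\gamma e_u$ with $u\in J$ and $\gamma\in\Gamma\cup\{\alpha\}$ lie in $X\cap\ker\varphi$. Modulo these vectors, $e_{f_1},\dots,e_{f_m}$ span $\F^J$. Hence these vectors span $\ker\varphi$, so $\varphi(X)\in\X$. As $X$ contains every $e_u$ and every $e_u-e_w$, we have $\varphi(X)\supseteq Q_m(\Gamma')$.

In cases (b) and (c), let $K'$ be the field generated by $\Gamma\cup\{\alpha,\beta\}$, and let $J=(K')^m-\{0\}$. For all $u,w\in(K')^m$ and $\gamma\in\Gamma\cup\{\alpha,\beta\}$, the set $X\cap\ker\varphi$ contains
\[
e_{\gamma u}-\gamma e_u\qquad\text{and}\qquad e_{\alpha u+\beta w}-\alpha e_u-\beta e_w.
\]
In case (c), it also contains $e_{u+w}-e_u-e_w$. Modulo these vectors, the map $u\mapsto e_u$ is additive; in case (b), this is because $\alpha u$ and $\beta w$ are arbitrary. The map also commutes with multiplication by the generators of $K'$, so it is $K'$-linear. Thus $e_{f_1},\dots,e_{f_m}$ span the quotient, and again $\varphi(X)\in\X$. This time, $\varphi(X)\supseteq P_m(K')$.

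Since $m$ was arbitrary, a geometry properly containing $G$ occurs in $\X$, a contradiction.
\end{proof}

\section{The Matroids without Large Clique Minors}
\label{sparse}

The goal of this section is the following complement to Theorem~\ref{densethm}.

\begin{theorem}
\label{sparsethm}
Let $\X$ be a closed class that, for some $k$, has no $M(K_k)$-minor. If $\X$ has arbitrarily large members with $3$-connected matroids, then $\X$ contains a standard configuration of every order $n\geq3$.
\end{theorem}

As in~\cite{DOOV96}, we apply Ramsey's Theorem to the rows of a matrix, but we must keep track of all of the columns. Fix finite-dimensional spaces $V_0$ and $V$. We write a member of $V_0\oplus V^m$ as $(g;w)$, where $g\in V_0$ and $w$ is a word of length $m$ with letters in $V$. Exponents on letters denote repetition. A sequence $(L_m)_{m\geq1}$ of configurations $L_m\subseteq V_0\oplus V^m$ is \emph{homogeneous} if, for every nonempty $I\subseteq[m]$, deleting the letters in the positions outside $I$ maps $L_m$ onto $L_{|I|}$.

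\begin{lemma}
\label{limit}
Suppose that, for infinitely many $m$, a closed class $\X$ contains a configuration $Y_m\subseteq V_0\oplus V^m$ such that each of the $m$ copies of $V$ is spanned by members of $Y_m$. Then $\X$ contains a homogeneous sequence, each term of which is obtained from some $Y_m$ by deleting positions.
\end{lemma}

\begin{proof}
Deleting positions from $Y_m$ is a contraction. Color each $j$-element subset $I$ of $[m]$ by the subset of $V_0\oplus V^j$ obtained from $Y_m$ by keeping just the positions in $I$. Given $k$, if $m$ is large, then Ramsey's Theorem provides a $k$-element set on which these colorings are constant for all $j\leq k$. The colors $L_1,\dots,L_k$ form a finite homogeneous sequence. There are finitely many choices for each term, so K\"onig's Lemma gives an infinite such sequence.
\end{proof}

A \emph{type} of a homogeneous sequence is a tuple $(g;u,x,v)$ such that $(g;u^axv^b)\in L_{a+b+1}$ for all $a,b\geq0$. Scalar multiples of types are types. Deleting the letter $x$ shows that, for each type, $(g;u^iv^{m-i})\in L_m$ whenever $0\leq i\leq m$.

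\begin{lemma}
\label{types}
If $(L_m)$ is homogeneous and $|L_m|=O(m)$, then $L_m$ consists of the vectors $(g;u^{i-1}xv^{m-i})$, where $(g;u,x,v)$ is a type and $i\in[m]$.
\end{lemma}

\begin{proof}
A word has a \emph{change at $i$} if its $i$th and $(i+1)$st letters differ. Suppose that the word of some member of some $L_m$ has at least $k|V|^2$ changes. Then some pair $yz$ of distinct letters appears in $k$ disjoint places. Deleting letters gives every word in $\{y,z\}^k$, so $|L_k|\geq2^k$. Hence there is a bound $h$ on the number of changes.

Suppose that some word has changes at two non-consecutive places. Then some word in $L_4$ has changes at $1$ and $3$. By homogeneity, for each of the $\binom{m-2}{2}$ non-consecutive pairs $\{i,j\}$ in $[m-1]$, some member of $L_m$ has changes at $i$ and $j$. Thus $|L_m|\geq\binom{m-2}{2}/h^2$, a contradiction. It follows that every word has the form $u^axv^b$.

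Now take $(g;w)$ in $L_m$. For each $N$, some $(g;u^axv^b)$ in $L_{m+2N}$ has $w$ as its middle $m$ letters. If $a,b\geq N$, then $w=u^{a-N}xv^{b-N}$. Otherwise, $w=y^m$ for a letter $y$ that appears at least $m+N$ times in the longer word. In either case, there is a tuple $(g;u',x',v')$ such that $w$ has the form $(u')^{i-1}x'(v')^{m-i}$, while $(g;(u')^cx'(v')^c)\in L_{2c+1}$ for $c=\lfloor N/2\rfloor$. One tuple arises for infinitely many $N$, and that tuple is a type.
\end{proof}

The next two propositions deal with the cases $V=\F$ and $V=U$.

\begin{proposition}
\label{dimone}
Let $(L_m)$ be homogeneous with $V_0=\F^3$, $V=\F$, and $|L_m|=O(m)$. Suppose that each $L_m$ contains all of the unit vectors, and that $M(L_m)$ is $3$-connected for $m\geq2$. Then, for each $n\geq3$, some $L_m$ contracts to a book, a thick spike, a thick wheel, or a double fan of order $n$.
\end{proposition}

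\begin{proof}
Let $m=n(q^4+1)+4$ and $L=L_m$. Let $e_1,\dots,e_m$ be the unit vectors of $V^m$, let $z$ be their sum, and put $H=V_0\oplus\spn{z}$.

\begin{sublemma}
\label{symmetric}
If every type $(g;u,x,v)$ has $u=v$, then $L$ contracts to a thick spike or a book of order $n$.
\end{sublemma}

The type $(g;v,x,v)$ gives the vectors $g+vz+(x-v)e_i$. Let $S=L\cap H$, and let $A$ be the set of vectors $g+vz$ for which $(g;v,v+1,v)$ is a type. Then $A\subseteq S$. By Lemma~\ref{types}, $L$ consists of $S$ and the vectors $e_i+a$ with $i\in[m]$ and $a\in A$. As $e_1\in L$, we have $0\in A$.

Suppose that $S$ spans $H$. By Lemma~\ref{basics}(iii), $L\not\subseteq H\cup\spn{e_1,\dots,e_m}$, so $A$ has a nonzero member $t$. Collapse $H$ onto $t$. Then $z$ becomes $\sigma t$ for some $\sigma$, and we obtain a thick spike of order $m$. Lemma~\ref{steps} reduces the order to $n$.

We may now assume that $S$ spans $V_0$. The subspaces $\spn{A\cup\{e_1\}}$ and $V_0+\spn{e_2,\dots,e_m}$ cover $L$ and meet in $\spn{A}$. By Lemma~\ref{basics}(iii), $A$ has two independent members. Extend these to a basis of $V_0$ by a member of $S$, contract that member, and identify the image of $V_0$ with $U$. The image of $A$ spans $U$ and has at most $q^2$ members. For each $i>n$, contract a vector $e_i+a_i$, using every member of the image of $A$ as some $a_i$. This adds all differences of these members to $S$, and leaves a book of order $n$. Thus~\ref{symmetric} holds.

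We may now suppose that some type $(g;u,x,v)$ has $u-v=1$. For $0\leq i\leq m$, let $b_i=(g;u^iv^{m-i})$. Then $b_i\in L$ and $b_i-b_{i-1}=e_i$. Since $b_0,b_m\in H$ and $b_m-b_0=z$, the space $H$ is spanned by $L\cap H$. The vectors $b_1,\dots,b_{m-1}$ form a basis modulo $H$. For every type $(g';u',x',v')$ and every $i$ in $[m]$,
\[
(g';(u')^{i-1}x'(v')^{m-i})=h+(u'-x')b_{i-1}+(x'-v')b_i,
\]
where $h=g'+v'z-(u'-v')b_0$. This vector $h$ lies in $H$ and does not depend on $i$. Hence there is a subset $T$ of $H\times\F\times\F$, closed under scalar multiplication, such that
\begin{equation}
\label{chain}
L=\{h+yb_{i-1}+y'b_i:(h,y,y')\in T,\ i\in[m]\}.
\end{equation}
We may include $(0,1,0)$, $(0,0,1)$, and $(0,-1,1)$ in $T$.

\begin{sublemma}
\label{wheelcase}
If every $(h,y,y')$ in $T$ has $h=0$ or $y=y'=0$, then $L$ contracts to a thick wheel of order $n$.
\end{sublemma}

Here $L$ consists of $L\cap H$, the vectors $b_i$, and the vectors $b_i-ab_{i-1}$ with $a\in A$, for some $A$ with $1\in A\subseteq\F^\times$. Suppose that one of $b_0$ and $b_m$ is zero, or that they lie in different components of $M(L\cap H)$. Then $H=H_0\oplus H_1$, where $b_0\in H_0$, $b_m\in H_1$, and $L\cap H\subseteq H_0\cup H_1$; one summand may be zero. The proper subspaces $H_0+\spn{b_1,b_2}$ and $H_1+\spn{b_2,\dots,b_{m-1}}$ cover $L$ and meet in $\spn{b_2}$, contradicting Lemma~\ref{basics}(iii). We can therefore collapse $H$ onto $b_0$ and $b_m$. Then $b_0,\dots,b_{m-1}$ is a basis and $b_m=\tau b_0$ with $\tau\neq0$, so we obtain $W_m(A,\tau)$. Now~\ref{wheelcase} follows from Lemma~\ref{steps}.

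\begin{sublemma}
\label{fancase}
If some $(t,y,y')$ in $T$ has $t\neq0$ and $(y,y')\neq(0,0)$, then $L$ contracts to a double fan of order $n$.
\end{sublemma}

Contract $b_1$, $b_2$, and $b_{m-1}$. The space $H$ embeds in the quotient, and taking $i=2$ in~\eqref{chain} shows that $t$ is now a member of the configuration. Collapse $H$ onto $t$. Let $k=m-4$, rename $b_3,\dots,b_{m-2}$ as $c_1,\dots,c_k$, and put $c_0=c_{k+1}=0$. The resulting configuration has $t,c_1,\dots,c_k$ as a basis. Sort the members of $T$ according to which of their last two entries vanish. We see that the configuration consists of $t$ and the vectors
\[
c_i-st\quad(i\in[k],\ s\in S_0),\qquad c_i-\rho[c_{i-1}]\quad(i\in[k+1],\ \rho\in R),
\]
where $0\in S_0\subseteq\F$, and $R$ is a set of affine permutations containing the identity. The triple $(t,y,y')$ ensures that either $S_0\neq\{0\}$, or $\rho(0)\neq0$ for some $\rho$ in $R$.

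Let $\Lambda$ be the group generated by $R$. Let $S$ be the smallest $\Lambda$-invariant set that contains $S_0$ and every point at which two distinct members of $R$ agree. Then $|S|\geq2$, so $R$ and $S$ satisfy the conditions in (S7). The Cayley digraph of $\Lambda$ with generating set $R$ has an Euler tour, of length at most $q^4$. Put $N=q^4$ and pad the tour with identity steps. This gives $\rho_1,\dots,\rho_N$ in $R$ such that the products $\pi_j=\rho_j\cdots\rho_1$ satisfy $\pi_0=\pi_N=\mathrm{id}$, and every member of $\Lambda\times R$ equals $(\pi_{j-1},\rho_j)$ for some $j$.

Divide $c_1,\dots,c_k$ into $n$ intervals of $N+1$ terms. In each interval $d_0,\dots,d_N$, contract the vectors $d_j-\rho_j[d_{j-1}]$ for $j\in[N]$. Then $d_j=\pi_j[d_0]$ and, in particular, $d_N=d_0$. By~\eqref{move}, $d_j-st$ becomes a nonzero multiple of $d_0-\pi_j^{-1}(s)t$. By~\eqref{agree} and~\eqref{move}, if $\rho$ and $\rho_j$ are distinct and agree at $s$, then $d_j-\rho[d_{j-1}]$ becomes a nonzero multiple of $d_0-\pi_{j-1}^{-1}(s)t$. For every other $\rho$, it becomes a multiple of $t$. By the choice of the tour, the spokes produced within the interval are exactly the vectors $d_0-st$ with $s\in S$.

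The end vectors $c_1-\rho[c_0]$ and $c_{k+1}-\rho[c_k]$ are multiples of $c_1-\rho(0)t$ and $c_k-\rho^{-1}(0)t$, so they are among these spokes. The vectors joining consecutive intervals become the rim vectors given by $R$. Hence the contraction is $D_n(R,S)$, with the first terms of the intervals as $e_1,\dots,e_n$. This proves~\ref{fancase} and the proposition.
\end{proof}

\begin{proposition}
\label{dimtwo}
Let $(L_m)$ be homogeneous with $V_0=0$, $V=U$, and $|L_m|=O(m)$. Suppose that, for each $a$ in $A_0$, every $L_m$ contains $a^m$ and each word with $a$ in one position and zeros elsewhere. Then either the matroids $M(L_m)$ have arbitrarily large wheels, whirls, or spikes as minors, or $L_n$ contracts to a cobook of order $n$ for every $n\geq3$.
\end{proposition}

\begin{proof}
We omit $g$ from the notation and take $m$ to be large. First suppose that some type $(u,x,v)$ has $u\neq v$. Choose $a$ in $A_0$ with $u-v\notin\spn{a}$, and contract the copies of $a$ in positions $2,\dots,m-1$. This gives a configuration $Y$ in $U\oplus(U/\spn{a})^{m-2}\oplus U$. Let $H$ be the subspace in which the $m-2$ middle letters are equal. It is spanned by three triangles of $M(Y)$, namely the copies of $A_0$ in the first position, in the last position, and among the constant words. The three copies of $a$ in these triangles form another triangle. Hence $M(Y\cap H)$ is connected.

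For $i\in[m-1]$, let $b_i$ be the image of $u^iv^{m-i}$. The vectors $b_1$ and $b_{m-1}$ lie in $Y\cap H$, and they are nonzero since their first and last letters differ. For $2\leq i\leq m-1$, the vector $b_i-b_{i-1}$ spans the $i$th summand, so it belongs to $Y$. Moreover, $b_2,\dots,b_{m-2}$ form a basis modulo $H$. Collapsing $H$ onto $b_1$ and $b_{m-1}$ gives a configuration containing some $W_{m-2}(\{1\},\tau)$, which is a wheel or a whirl.

Next suppose that some type $(u,x,u)$ has $u\neq0$ and $x\neq u$. Choose $a$ in $A_0$ so that $\spn{a}$ contains neither $u$ nor $x-u$. Contract $a$ in every position, and identify $U/\spn{a}$ with $\F$ so that $u$ becomes $1$. For some $\mu\neq0$, the contraction contains the all-ones vector $z$ and every $e_i$ and $z+\mu e_i$. These form a rank-$m$ spike with tip $z$.

In the remaining case, every type has the form $(0,x,0)$ or $(u,u,u)$. Let $A$ be the set of $x$ for which $(0,x,0)$ is a type. By Lemma~\ref{types}, $L_n$ consists of some constant words and a copy of $A$ in each position, and $A\supseteq A_0$. Contracting the constant words gives $C_n(A)$.
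\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparsethm}]
By Theorem~\ref{linear}, every homogeneous sequence in $\X$ has $|L_m|=O(m)$.

Suppose that, for infinitely many $m$, the class $\X$ has a minor $N$ of rank $m+3$ that is a wheel, a whirl, a spike, or $M(K_{3,m+1})$. Choose independent elements $e_1,\dots,e_m$ of $N$ as follows. In a wheel or whirl, take rim elements. In a spike, take non-tip elements from distinct legs. In $K_{3,m+1}$, take edges at one vertex of degree $m+1$. In each case, contracting any set of at most $m-2$ of these elements leaves a matroid with a spanning $3$-connected restriction of the same kind. Extend $\{e_1,\dots,e_m\}$ to a basis of $N$. By Lemma~\ref{basics}(i), this basis gives coordinates for a member $Y_m\subseteq\F^3\oplus\F^m$ of $\X$ that contains $N$. Lemmas~\ref{limit} and~\ref{basics}(ii) now give a sequence in $\X$ to which Proposition~\ref{dimone} applies, and the theorem follows.

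We may therefore assume that such minors have bounded rank. Neither $U_{2,k+2}$ nor $U_{k,k+2}$ is $\F$-representable for $k\geq q$. Thus, by Theorem~\ref{doov}, $\X$ has an $M^*(K_{3,m+1})$-minor for all large $m$. Hence some $Y_m$ in $\X$ contains $C_{m+1}(A_0)$ as a spanning subset. Identify the ambient space with $U^m$ by subtracting the last letter from each of the others. The vectors in the last position become the constant words $a^m$ with $a\in A_0$, up to sign. Lemma~\ref{limit} now gives a sequence in $\X$ to which Proposition~\ref{dimtwo} applies. The first outcome of that proposition has been excluded, so $\X$ contains a cobook of every order.
\end{proof}

\section{The Main Results}
\label{main}

We now combine the last two sections, and then show that the resulting list cannot be improved.

\begin{proof}[Proof of Theorem~\ref{mainresult}]
Let $\X$ be the class of configurations that do not contract to a standard configuration of order $n$. Then $\X$ is closed. By Theorem~\ref{densethm}, it has no $M(K_k)$-minor for some $k$. By Theorem~\ref{sparsethm}, its members with $3$-connected matroids have bounded size. A $3$-connected $\F$-representable matroid with at least four elements is simple, so it is the matroid of a configuration. The theorem follows.
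\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimal}]
The matroids in (S1) and (S2) are spanned by $M(K_{n+1})$. Those in (S3)--(S7) are spanned, respectively, by $M(K_{3,n})$, by $M^*(K_{3,n})$, by a spike, by a wheel or whirl, and by $M(DF_n)$. By Lemma~\ref{basics}(ii), they are all $3$-connected.

Let $Y$ be a contraction of $X_m$ such that $M(Y)$ is $3$-connected and has large rank in terms of $n$ and $q$. We show that $Y$ contracts to $X_n$. For (S1) and (S2), this is immediate from Lemma~\ref{steps}(i).

For a cobook, let $U_i$ be the subspace of $U$ spanned by the vectors contracted in position $i$. Suppose that $U_i=U_j$ is one-dimensional for distinct $i$ and $j$, and let $\psi$ be a functional on $U$ with this kernel. Then $\psi(u_i)-\psi(u_j)$ defines a nonzero functional on $\spn{Y}$ that vanishes on all but at most two points of $M(Y)$. This contradicts $3$-connectivity. Hence at most $q+1$ of the $U_i$ are one-dimensional. Contracting these positions entirely leaves a large cobook, and Lemma~\ref{steps}(iii) gives $C_n(A)$.

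For a book, a thick spike, or a thick wheel, perform the contractions one vector at a time, choosing a step of the kind in Lemma~\ref{steps} whenever possible. Afterwards, the vectors still to be contracted lie in $U$, are multiples of $t$, or are multiples of vectors $e_i$, respectively. Suppose that one of them is nonzero. For a book, the images of $U+\spn{e_1}$ and $U+\spn{e_i:i>1}$ violate Lemma~\ref{basics}(iii). For a thick spike, $M(Y)$ is a large circuit. For a thick wheel, list the surviving $e_i$ in cyclic order as $c_1,\dots,c_r$, starting just after a contracted one. Then
\begin{equation}
\label{split}
Y\subseteq\spn{c_1,c_2}\cup\spn{c_2,\dots,c_r},
\end{equation}
which again violates Lemma~\ref{basics}(iii). Thus $Y$ is $B_r(A,S)$, $Z_r(A,\sigma')$, or $W_r(A,\tau')$ for some large $r$. Here $\sigma-\sigma'$ is in the additive group generated by $A$, so it is a sum of at most $q$ members of $A$. Similarly, $\tau'/\tau$ is a product of at most $q$ members of $A$. By Lemma~\ref{steps}, at most $q$ contractions restore the original parameter, and further contractions give $X_n$.

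Finally, consider $D_m(R,S)$, and let $\Lambda$ be the group generated by $R$. Define a \emph{twisted} double fan as in (S7), except that the rim vectors between $e_i$ and $e_{i+1}$, which form the $i$th \emph{link}, are given by $R\lambda_i$ for some $\lambda_i$ in $\Lambda$. Contracting a rim vector $e_{i+1}-\pi[e_i]$ eliminates $e_{i+1}$ and replaces $\lambda_{i+1}$, if present, by $\lambda_{i+1}\pi$. By~\eqref{move}, \eqref{agree}, and the conditions on $S$, no new spokes appear. Hence $Y$ is obtained from a twisted double fan by contracting some spokes and possibly $t$.

Let $I$ be the set of positions at which no spoke is contracted. If $t$ becomes zero, then~\eqref{split} holds for the vectors $e_i$ with $i\in I$, taken in order. If $I$ is not an interval, then $Y$ is covered by two proper subspaces that meet in $\spn{t}$. Thus $t$ survives and $I$ is an interval. By~\eqref{move}, the rim vectors leaving $I$ become spokes that are already present. So $Y$ is itself a twisted double fan.

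It remains to remove the twists. Contracting rim vectors $\pi_i,\dots,\pi_j$ from consecutive links replaces $\lambda_{j+1}$ by $\lambda_{j+1}\pi_j\cdots\pi_i$. If $\Pi$ is a nonempty proper subset of $\Lambda$ and $\lambda\in\Lambda$, then $R\lambda\Pi$ properly contains $\lambda\Pi$, because $R$ contains the identity and generates $\Lambda$. Therefore, over any $|\Lambda|$ consecutive links, the product $\pi_j\cdots\pi_i$ can be made equal to any member of $\Lambda$. Keep $n-1$ links, each preceded by $|\Lambda|$ links that are contracted so as to cancel its twist, and contract one rim vector from each remaining link. The result is $D_n(R,S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
Let $\F=GF(2)$. Then (S1) and (S2) give $PG(n-1,2)$ and $M(K_{n+1})$. In (S3), $S=U$ and $|A|$ is three or four, giving $M(K'_{3,n})$ or $FB_n$. Next, (S4) gives $M^*(K_{3,n})$. In (S5), replacing $e_1$ by $e_1+t$ changes $\sigma$, and both values give $Z_n$. From (S6), we get $M(\mathcal W_n)$. In (S7), $S=\F$ and $|R|$ is one or two, giving $M(DF_n)$ or $FC_n$. The first assertion now follows from Theorem~\ref{mainresult}.

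Suppose that one family can be omitted. Then its members have arbitrarily large members of a second family as parallel minors. By Theorem~\ref{minimal}, the same holds with the two families interchanged. At least one of the two is not the family of cobooks. Over $GF(2)$, we have $R=\Lambda$, so twists have no effect. Hence the proof of Theorem~\ref{minimal} shows that this family contains all of the large $3$-connected parallel minors of its members. The two families therefore have arbitrarily large members in common.

In the order in which the theorem lists the families, a member of rank $r$ has
\[
\tbinom{r+1}{2},\ \ 2r,\ \ 3r-3,\ \ 3r-3,\ \ \tfrac32r+3,\ \ 2^r-1,\ \ 2r+1,\ \ 4r-5,\ \ 4r-5
\]
elements. Thus a large book must be isomorphic to a double fan. A double fan of order $n$ has the circuit $\{e_1,e_2-e_1,\dots,e_n-e_{n-1},e_n\}$. On the other hand, suppose that a circuit of a book meets exactly $k$ of the sets $\{e_i+a:a\in A\}$. It meets each of them at least twice, and it has rank at most $k+2$. Hence $2k\leq k+3$, so the circuit has at most six elements. This contradiction completes the proof.
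\end{proof}

\end{document}
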